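\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}

\title{On directionally convex comparison of point processes without association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B{\l}aszczyszyn and Yogeshwaran compared the void probabilities and moment measures of negatively associated, associated, determinantal and permanental point processes with those of the Poisson process. Their comparison has since been strengthened to the directionally convex ($dcx$) order, by arguments that need association. We obtain $dcx$ comparisons without association, on arbitrary sets, at the cost of a universal random factor of mean one in the intensity. Every point process with sub-Poisson factorial moment measures is $dcx$ smaller than one fixed mixture of Poisson processes. Every permanental process becomes $dcx$ larger than the Poisson process once its kernel is multiplied by an inverse gamma variable. Neither factor can be removed. In particular, permanental processes need not be $dcx$ larger than the Poisson process. Counterexamples include the Gaussian kernel in high dimension and stationary processes in every dimension.
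\end{abstract}

\section{Introduction}

There are two related ways of saying that a point process (pp) clusters less, or more, than the Poisson pp of the same mean measure. The stronger one is the directionally convex ($dcx$) order \cite{BY09}. The weaker one, introduced by B{\l}aszczyszyn and Yogeshwaran \cite{BY14}, compares only void probabilities and factorial moment measures. Their main result is that, under mild regularity, negatively associated and determinantal pp are weakly sub-Poisson, while associated and permanental pp are weakly super-Poisson. For determinantal and permanental pp they also proved $dcx$ inequalities, restricted to simultaneously observable sets.

Later work reached the full $dcx$ order by way of association. Starting from a supermodular inequality of Christofides and Vaggelatou \cite{CV}, the survey \cite{BY15} treats negatively and positively associated pp with convexly ordered marginals. Last and Szekli \cite{LS} treat simple pp under a sequential form of negative association. Determinantal pp are negatively associated \cite{Lyons}, so they are covered.

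Two classes remain outside these results. The first consists of the weakly sub-Poisson pp that lack negative association. The second consists of permanental pp, whose driving fields are associated only in the infinitely divisible case \cite{Eis}. To our knowledge, it has remained open whether permanental pp are $dcx$ larger than the Poisson pp.

We prove $dcx$ comparisons for both classes. There are two explicit random variables $\eta$ and $\xi$ of mean one, independent of the process and of the dimension, such that
\begin{align*}
\Phi&\le_{dcx}\Pi_{\eta\alpha}&&\text{whenever $\Phi$ has sub-Poisson factorial moment measures},\\
\Pi_\alpha&\le_{dcx}\Phi_{\xi K}&&\text{for every permanental kernel $K$}.
\end{align*}
Here $\alpha$ is the mean measure, $\Pi$ denotes a Poisson pp and $\Phi_K$ a permanental pp. The first comparison uses a thinning inequality whose discrete version is due to Fang and Wang \cite{FW}, following Li \cite{Li}. The second combines two Stein identities along a Slepian-type interpolation.

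One would most like to have these statements without the random factors, and above all $\Pi_\alpha\le_{dcx}\Phi_K$. We show that both are false. The permanental inequality holds for any two sets, but for larger collections it fails even for the Gaussian kernel. This settles the last of the four cases of \cite{BY14} in the negative.

We do not determine the best laws for $\eta$ and $\xi$. Ours have infinite variance, so the two comparisons are informative for test functions of subquadratic growth. For negatively associated pp the comparison of \cite{LS} remains the stronger one.

\paragraph{Paper organization}
Section~\ref{s:not} fixes the notation. Section~\ref{s:sub} deals with weakly sub-Poisson pp. Section~\ref{s:perm} contains the comparison results and the counterexample for permanental pp. Section~\ref{s:app} gives an application and some open questions. The thinning inequality is proved in the Appendix.

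\section{Notions, notation and basic facts}\label{s:not}

\paragraph{Point processes}
All pp are on $\R^d$ and have Radon mean measures. We abbreviate ``bounded Borel set'' to bBs. For a pp $\Phi$ with mean measure $\alpha$, let $\alpha^{(k)}$ be its factorial moment measures and $q\circ\Phi$ its independent thinning with retention probability $q$. For a random variable $V\ge0$, the pp $\Pi_{V\alpha}$ is, given $V$, Poisson with mean measure $V\alpha$.

We call $\Phi$ \emph{$\alpha$-weakly sub-Poisson} if $\alpha^{(k)}\le\alpha^{\otimes k}$ for all $k$. For simple pp this is the definition of \cite{BY14}. It is \emph{weakly sub-Poisson} if in addition $\Pb(\Phi(B)=0)\le e^{-\alpha(B)}$ for all bBs $B$. Reversing both inequalities defines \emph{weakly super-Poisson} pp.

\paragraph{Directionally convex ordering}
A measurable function $f$ on $\R^k$ or $\R_+^k$ is $dcx$ if
\[
f(x+\epsilon e_i+\delta e_j)-f(x+\epsilon e_i)-f(x+\delta e_j)+f(x)\ge0
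\]
for all $x$, all $\epsilon,\delta>0$ and all $i,j$, including $i=j$. Products of non-negative increasing $dcx$ functions are $dcx$. We write $\Phi_1\le_{dcx}\Phi_2$ if
\[
\E f(\Phi_1(B_1),\dots,\Phi_1(B_k))\le \E f(\Phi_2(B_1),\dots,\Phi_2(B_k))
\]
for all $dcx$ functions $f$ on $\R^k$ and all mutually disjoint bBs $B_i$. The value $+\infty$ is allowed.

\paragraph{Count vectors}
Let $\N=\{0,1,\dots\}$ and $\Delta_if(n)=f(n+e_i)-f(n)$. Call $f:\N^k\to\R$ \emph{normalized} if $f(0)=0$ and every $\Delta_if$ is non-negative and increasing. The restriction of a $dcx$ function to $\N^k$ is the sum of a normalized function and the affine function $f(0)+\sum_in_i\Delta_if(0)$. To prove a $dcx$ inequality between pp with equal mean measures, it therefore suffices to consider normalized $f$. We put $a_i=\alpha(B_i)$ and discard the sets with $a_i=0$.

For $x\in\R_+^k$, let $\Poi(x)$ be a vector of independent Poisson variables with means $x_i$, and set $\widehat f(x)=\E f(\Poi(x))$. If $f$ is normalized with all $\Delta_if\le L$, then
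\begin{equation}\label{e:der}
\partial_i\widehat f=\widehat{\Delta_if}\in[0,L],\qquad
\partial_i\partial_j\widehat f=\widehat{\Delta_i\Delta_jf}\in[0,L].
\end{equation}
Differentiation in the retention probability gives, for every normalized $f$ and every random vector $N$ in $\N^k$,
\begin{equation}\label{e:thin}
\E f(q\circ N)=\int_0^q\sum_i\E\bigl[N_i\,\Delta_if\bigl(p\circ(N-e_i)\bigr)\bigr]\,dp .
\end{equation}
Taking $N=\Poi(ua)$ and $q=1$ yields
\begin{equation}\label{e:ray}
\widehat f(ua)=\int_0^u\sum_ia_i\,\widehat{\Delta_if}(wa)\,dw .
\end{equation}
In particular $u\mapsto\widehat f(ua)$ is convex. For $j\in\N^k$, we write $(N)_j$ for the product of the falling factorials $(N_i)_{j_i}$, and $a^j=\prod_ia_i^{j_i}$.

\paragraph{Two random factors}
Throughout, $\eta$ and $\xi$ are independent of all other random elements, with
\[
\Pb(\eta>u)=(1+u)^{-2},\qquad \Pb(\xi\in dv)=v^{-3}e^{-1/v}\,dv\qquad(u,v>0).
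\]
Both have mean one. The variable $1/\xi$ has the gamma law of shape $2$, so
\begin{equation}\label{e:tail}
\Pb(\xi>t)\le\frac1{2t^2}\quad(t>0),\qquad \Pb(\xi>t)\ge\frac1{2et^2}\quad(t\ge1).
\end{equation}

\section{Comparison of weakly sub-Poisson pp to mixed Poisson pp}\label{s:sub}

The following lemma is a Poisson version of the theorem of Fang and Wang \cite{FW} on thinnings of spread measures. It is proved in the Appendix.

\begin{lem}\label{l:thin}
Suppose that a random vector $N$ in $\N^k$ satisfies $\E(N)_j\le a^j$ for all $j\in\N^k$. Then, for $0<q<1$ and every increasing $g:\N^k\to\R_+$,
\[
\E g(q\circ N)\le\widehat g\Bigl(\frac q{1-q}\,a\Bigr).
\]
\end{lem}

Our observation is that the lemma also applies to the reduced Palm versions of $N$, and that their mean values add up to an exact $dcx$ inequality.

\begin{thm}\label{t:sub}
Let $\Phi$ be a pp with mean measure $\alpha$. If $\Phi$ is $\alpha$-weakly sub-Poisson, then
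\[
\Phi\le_{dcx}\Pi_{\eta\alpha}.
\]
More precisely, $\Phi$ is $\alpha$-weakly sub-Poisson if and only if
\begin{equation}\label{e:sub}
q\circ\Phi\le_{dcx}\Pi_{(\eta\wedge u)\alpha}\qquad\text{for all }q\in(0,1],\quad\text{where }u=\frac q{1-q}\in(0,\infty].
\end{equation}
\end{thm}

\begin{proof}
Since $\E(\eta\wedge u)=q$, the two sides of \eqref{e:sub} have equal mean measures.

Let $\Phi$ be $\alpha$-weakly sub-Poisson and let $N=(\Phi(B_i))_{i\le k}$, so that $\E(N)_j\le a^j$. Define $N^i$ by
\[
\Pb(N^i=n)=(n_i+1)\,\Pb(N=n+e_i)/a_i .
\]
This is a probability law because $\E N_i=a_i$. Moreover,
\[
\E(N^i)_j=\E(N)_{j+e_i}/a_i\le a^j .
\]
For normalized $f$, each $\Delta_if$ is non-negative and increasing. Apply \eqref{e:thin}, then Lemma~\ref{l:thin} to each $N^i$, and substitute $w=p/(1-p)$. This gives
\[
\E f(q\circ N)=\int_0^q\sum_ia_i\,\E\Delta_if(p\circ N^i)\,dp
\le\int_0^u\sum_ia_i\,\widehat{\Delta_if}(wa)\,\frac{dw}{(1+w)^2}.
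\]
By \eqref{e:ray} and Tonelli's theorem, the right side equals $\E\widehat f((\eta\wedge u)a)$. This proves \eqref{e:sub}.

Conversely, $n\mapsto(n)_j$ extends to a $dcx$ function on $\R^k$, as a product of non-negative increasing convex functions of single coordinates. Hence \eqref{e:sub} gives $q^{|j|}\E(N)_j\le u^{|j|}a^j$. Letting $q\to0$ yields $\E(N)_j\le a^j$ for all disjoint bBs, which is equivalent to $\alpha^{(k)}\le\alpha^{\otimes k}$ for all $k$.
\end{proof}

\subsubsection*{Two counterexamples.}
In both examples $\Phi$ consists of $N$ independent uniform points of the unit cube, with $N$ independent of the points.

First, $\eta$ cannot be replaced by $1$, even if the void probabilities are also sub-Poisson. Let
\[
\E z^N=e^{z-1}-\tfrac1{100}(z-1)^4 ,
\]
which has non-negative coefficients. Then $\E(N)_k\le1$ for all $k$, with equality for $k=1$. For a subset $B$ of the cube, $\Pb(\Phi(B)=0)=\E(1-|B|)^N\le e^{-|B|}$. So $\Phi$ is weakly sub-Poisson. However, $\E(2-N)_+$ exceeds its Poisson value by $2/100$, and $(2-n)_+$ is convex.

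Second, the mass of $\eta$ near zero has the right order. For an integer $m\ge1$, let $N=m+1$ with probability $m/(m+1)$, and $N=0$ otherwise. Then $\E(N)_k=m\,(m)_{k-1}\le m^k$, with equality for $k=1$. Testing with $(1-n)_+$ shows that any variable $\eta'$ which can replace $\eta$ satisfies
\begin{equation}\label{e:lower}
\E e^{-m\eta'}\ge\frac1{m+1}.
\end{equation}
For comparison, $\E e^{-m\eta}\le2/m$.

\section{Permanental point processes}\label{s:perm}

\subsection{Definition}

Let $K$ be a Hermitian, positive semi-definite, locally trace-class kernel with respect to a Radon measure $\mu$. The permanental pp $\Phi_K$ has joint intensities $\operatorname{per}(K(x_i,x_j))_{i,j}$. It is the Cox pp driven by $|G|^2\mu$, where $G$ is the circular complex Gaussian field with covariance $K$; see \cite[Proposition~35 and Remark~36]{HKPV}.

Expand $G$ in the eigenfunctions of $K$ on a compact set containing the disjoint bBs $B_1,\dots,B_k$. We obtain
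\[
(\Phi_K(B_i))_{i\le k}\overset{d}{=}\Poi(\Lambda),\qquad \Lambda_i=\langle\zeta,Q_i\zeta\rangle .
\]
Here $\zeta$ is a sequence of independent standard complex Gaussian variables. Each $Q_i$ is positive semi-definite with trace $a_i=\alpha(B_i)$, where $\alpha$ is the mean measure of $\Phi_K$. We write $\Phi_{\xi K}$ for the pp that, given $\xi$, is permanental with kernel $\xi K$. Its count vector is $\Poi(\xi\Lambda)$ and its mean measure is again $\alpha$.

\subsection{Comparison results}

\begin{thm}\label{t:perm}
For every kernel $K$ as above, $\Pi_\alpha\le_{dcx}\Phi_{\xi K}$.
\end{thm}

\begin{proof}
We use two integrations by parts. The density $p$ of $\xi$ satisfies $v^2p(v)=\int_v^\infty(w-1)p(w)\,dw$. Hence, for bounded increasing $C^1$ functions $g$,
\begin{equation}\label{e:st1}
\E[(\xi-1)g(\xi)]=\E[\xi^2g'(\xi)]<\infty .
\end{equation}
For bounded $C^1$ functions $g$ with bounded gradient, Gaussian integration by parts gives
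\begin{equation}\label{e:st2}
\E[(\Lambda_i-a_i)g(\Lambda)]=\sum_j\E[\tau_{ij}\,\partial_jg(\Lambda)],\qquad
\tau_{ij}=\operatorname{Re}\langle Q_i\zeta,Q_j\zeta\rangle .
\end{equation}
If $\zeta$ has infinitely many coordinates, \eqref{e:st2} follows by truncation, since $\Lambda_i$ and $Q_i\zeta$ are $L^2$ limits of their truncations. From $\|Q_i\zeta\|^2\le\|Q_i\|\,\Lambda_i\le a_i\Lambda_i$ we get
\begin{equation}\label{e:amgm}
|\tau_{ij}|\le\sqrt{a_i\Lambda_i\,a_j\Lambda_j}\le\tfrac12(a_i\Lambda_j+a_j\Lambda_i).
\end{equation}

\emph{Step 1: bounded differences.} Let $f$ be normalized with bounded differences. For $y\in[0,1]$ put
\[
Z_y=(1-y)a+y\xi\Lambda,\qquad J(y)=\E\widehat f(Z_y).
\]
By \eqref{e:der} and dominated convergence,
\[
J'(y)=\sum_i\E\bigl[\bigl(a_i(\xi-1)+\xi(\Lambda_i-a_i)\bigr)\,\partial_i\widehat f(Z_y)\bigr].
\]
Apply \eqref{e:st1} to the first term, conditionally on $\zeta$. Apply \eqref{e:st2} to the second, conditionally on $\xi$. We obtain
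\[
J'(y)=y\,\E\Bigl[\xi^2\sum_{i,j}\Bigl(\tfrac12(a_i\Lambda_j+a_j\Lambda_i)+\tau_{ij}\Bigr)\partial_i\partial_j\widehat f(Z_y)\Bigr].
\]
The part coming from \eqref{e:st1} is non-negative and integrable, and by \eqref{e:amgm} it dominates the absolute value of the other part. Thus $J'\ge0$, and $\widehat f(a)=J(0)\le J(1)=\E\widehat f(\xi\Lambda)$.

\emph{Step 2: general $f$.} Let $f$ be normalized and $N=\Poi(\xi\Lambda)$. We may assume $\E f(N)<\infty$. For an integer $M\ge1$ and $\one=(1,\dots,1)$, set
\[
L_M=\max_i\Delta_if(M\one),\qquad f_M(n)=f(n\wedge M\one)+L_M\sum_i(n_i-M)_+ .
\]
The function $f_M$ is normalized, with differences at most $L_M$. Step 1 gives
\begin{equation}\label{e:trunc}
\E f(\Poi(a)\wedge M\one)\le\E f_M(N)\le\E f(N)+L_M\sum_i\E(N_i-M)_+ .
\end{equation}

All $\Lambda_i$ are a.s.\ positive, so \eqref{e:tail} implies $\Pb(\min_iN_i\ge M)\ge cM^{-2}$ for some $c>0$ and all large $M$. Since
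\[
f(M\one)\,\Pb(\min_iN_i\ge M)\le\E[f(N);\,\min_iN_i\ge M]\to0,
\]
we have $f(M\one)=o(M^2)$. By convexity in each coordinate, $L_M\le f(2M\one)/M=o(M)$. On the other hand, $(x-b)_+\le x^2/(4b)$ and \eqref{e:tail} give
\[
\E(N_i-M)_+\le\E(\xi\Lambda_i-M/2)_++\frac{\E(N_i-\xi\Lambda_i)^2}{2M}\le\frac{\E\Lambda_i^2+a_i/2}{M}.
\]
So the last term of \eqref{e:trunc} tends to zero. Monotone convergence completes the proof.
\end{proof}

For some test functions no random factor is needed. The next statement is a direct consequence of Royen's Gaussian correlation inequality \cite{Royen}: a centred Gaussian measure on $\R^n$ satisfies $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for symmetric convex sets $A,B$. Part~(i) contains the void inequality of \cite{BY14}. Part~(ii) removes simultaneous observability in the case of two sets.

\begin{prop}\label{p:two}
Let $B_1,\dots,B_k$ be disjoint bBs.
\begin{enumerate}
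\item[(i)] If $\varphi_i:\N\to\R_+$ are decreasing and convex, then
\[
\E\prod_i\varphi_i(\Phi_K(B_i))\ge\prod_i\E\varphi_i(\Pi_\alpha(B_i)).
\]
\item[(ii)] $(\Pi_\alpha(B_1),\Pi_\alpha(B_2))\le_{dcx}(\Phi_K(B_1),\Phi_K(B_2))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\Poi(\Lambda)$. For decreasing $\varphi_i\ge0$, the sets $\{\widehat\varphi_i(\Lambda_i)>t\}$ are symmetric and convex in $\zeta$. Royen's inequality, applied to truncations of $\zeta$, gives $\E\prod_i\varphi_i(N_i)\ge\prod_i\E\varphi_i(N_i)$. If $\varphi$ is convex, so is $\widehat\varphi$. Jensen's inequality then shows that $N_i$ is convexly larger than $\Poi(a_i)$, which proves~(i).

Taking indicators for $\varphi_1,\varphi_2$ and passing to complements gives $\Pb(N_1>j,N_2>l)\ge\Pb(N_1>j)\Pb(N_2>l)$. A normalized $f$ on $\N^2$ can be written as
\[
f(n_1,n_2)=f(n_1,0)+f(0,n_2)+\sum_{j<n_1,\,l<n_2}\Delta_1\Delta_2f(j,l).
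\]
Hence $\E f(N)$ does not increase when $N_1,N_2$ are made independent. Replacing them in turn by Poisson variables proves~(ii).
\end{proof}

\subsection{A counterexample}

The factor $\xi$ cannot be dropped from Theorem~\ref{t:perm}. The kernels below are taken with respect to Lebesgue measure.

\begin{thm}\label{t:counter}
The inequality $\Pi_\alpha\le_{dcx}\Phi_{tK}$, where $\alpha(dx)=t\,dx$, fails for all sufficiently large $t$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d\ge800$ and $K(x,y)=e^{-|x-y|^2}$;
\item[(ii)] $d\ge1$ is arbitrary and $K$ is a suitable smooth, non-negative, translation-invariant kernel with $K(x,x)=1$ and Gaussian decay.
\end{enumerate}
\end{thm}

The idea is to use the third cumulants of $|G|^2$ with a negative sign. For a single triple of points, restoring directional convexity costs more than it gains. We average over many triples, so that the mixed second derivatives of the test function are concentrated near zero and the correction becomes cheap.

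\begin{lem}\label{l:cube}
Let $I=\{0,1\}^{800}$ with Hamming distance $d_H$, and let $\rho=2^{-1/4}$. Let $(G_u)_{u\in I}$ be circular complex Gaussian with $\E G_u\overline{G_w}=\rho^{d_H(u,w)}$, and put $X_u=|G_u|^2$. There is a locally Lipschitz $dcx$ function $f$ on $\R_+^I$, of at most cubic growth, such that
\[
\E f(X)<f(\one)=0 .
\]
\end{lem}

\begin{proof}
\emph{A random triple.} Split the coordinates into $m=80$ blocks of length $10$. Independently in each block, choose $z$ uniformly in $\{0,1\}^{10}$ and an ordered triple $(i,j,l)$ of distinct positions uniformly. In that block set
\[
A=z+e_i,\qquad B=z+e_j,\qquad C=z+e_l\pmod 2 .
\]
The resulting triple $(A,B,C)\in I^3$ is exchangeable and its pairwise distances equal $2m$. The corresponding covariances all equal $\kappa:=\rho^{2m}=2^{-m/2}$. We write $\mathbf P,\mathbf E$ for the law of this triple and its expectation.

Given $(A,B)$, the set $\{i,j\}$ is known in each block. The position $i$ is uniform on this set, $l$ is independently uniform on the other eight positions, and $C=A+e_i+e_l$. For two conditionally independent copies $C,C'$, each block contributes $2\cdot1_{\{i\ne i'\}}+2\cdot1_{\{l\ne l'\}}$ to $d_H(C,C')$. Therefore
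\begin{equation}\label{e:sigma}
\sigma^2:=\mathbf E\bigl[\rho^{2d_H(C,C')}\mid A,B\bigr]
=\Bigl[\frac{1+\rho^4}2\cdot\frac{1+7\rho^4}8\Bigr]^m=\Bigl(\frac{27}{64}\Bigr)^m .
\end{equation}
In particular $\kappa/\sigma=(32/27)^{40}>800$.

\emph{The test function.} For $\mathbf P(A=u,B=w)>0$, let
\[
L_{uw}(x)=\mathbf E[x_C\mid A=u,B=w]-1 .
\]
This affine function has non-negative coefficients, does not involve $x_u$ or $x_w$, and satisfies $L_{uw}=L_{wu}$. With $\beta=\kappa/3$, define $f=f_1+f_2$ by
\begin{align*}
f_1(x)&=\mathbf E\bigl[3\beta(x_A-1)(x_B-1)-(x_A-1)(x_B-1)(x_C-1)\bigr],\\
f_2(x)&=3\,\mathbf E\bigl[x_Ax_B\,(L_{AB}(x)-\beta)_+\bigr].
\end{align*}
Clearly $f(\one)=0$.

The polynomial $f_1$ is affine in each variable. For $u\ne w$, its mixed difference with steps $\epsilon,\delta$ in the coordinates $u,w$ is, by exchangeability,
\[
6\epsilon\delta\,\mathbf P(A=u,B=w)\,(\beta-L_{uw}(x)).
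\]
Each term of $f_2$ is a product of non-negative increasing $dcx$ functions, so all its second differences are non-negative. The two terms indexed by $(u,w)$ and $(w,u)$ together contribute
\[
6\epsilon\delta\,\mathbf P(A=u,B=w)\,(L_{uw}(x)-\beta)_+ .
\]
The sum of the last two displays is non-negative. Hence $f$ is $dcx$.

\emph{Its expectation.} By Wick's formula, for every possible triple $(u,w,s)$,
\[
\E(X_u-1)(X_w-1)=\kappa^2,\qquad \E(X_u-1)(X_w-1)(X_s-1)=2\kappa^3 .
\]
Thus $\E f_1(X)=3\beta\kappa^2-2\kappa^3=-\kappa^3$.

Diagonalizing the quadratic form $L_{uw}(X)+1$ gives $L_{uw}(X)=\sum_r\mu_r(E_r-1)$, with $\mu_r\ge0$ and independent standard exponential variables $E_r$. Its variance $\sum_r\mu_r^2$ equals $\sigma^2$, by \eqref{e:sigma}. Since $e^{-y}/(1-y)\le e^{y^2}$ for $0\le y\le1/2$, we have $\E e^{L_{uw}(X)/(2\sigma)}\le e^{1/4}$. The bound $(y_+)^2\le4\sigma^2e^{y/(2\sigma)}$ now yields
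\[
\E\bigl[(L_{uw}(X)-\beta)_+^2\bigr]\le6\sigma^2e^{-\kappa/(6\sigma)} .
\]
Also $\E X_u^2X_w^2\le\E X_u^4=24$. By the Cauchy--Schwarz inequality and $\kappa/\sigma>800$,
\[
\E f_2(X)\le36\,\sigma e^{-\kappa/(12\sigma)}<\kappa e^{-66}<\kappa\,2^{-80}=\kappa^3 .
\]
Consequently $\E f(X)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Take $f$ from Lemma~\ref{l:cube}. We first find distinct points $x_u\in\R^d$, $u\in I$, such that the field $G$ with covariance $K$ satisfies
\begin{equation}\label{e:points}
\E f\bigl((|G(x_u)|^2)_{u\in I}\bigr)<0 .
\end{equation}
In case (i), the points $x_u=\sqrt{\log(1/\rho)}\,u$ reproduce the covariance of the lemma exactly.

In case (ii), choose rationally independent reals $\omega_1,\dots,\omega_{800}$, and $\theta$ with $\cos^2\theta=\rho$. Consider the positive semi-definite kernel
\[
K(x,y)=e^{-\epsilon|x-y|^2}\prod_{j=1}^{800}\cos^2\bigl(\omega_j(x^1-y^1)\bigr),
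\]
where $x^1$ is the first coordinate of $x$. By Kronecker's theorem, we can choose $x_u$ so that $\omega_jx_u^1$ is arbitrarily close to $\theta u_j$ modulo $\pi$ for every $j$. For small $\epsilon$, the matrix $(K(x_u,x_w))$ is then arbitrarily close to $(\rho^{d_H(u,w)})$. The expectation in \eqref{e:points} is continuous in this matrix, so \eqref{e:points} holds.

Let $B_u$ be disjoint balls of volume $b$ centred at the $x_u$, and put $\Lambda_u=b^{-1}\int_{B_u}|G(x)|^2dx$. As $b\to0$, we have $\Lambda_u\to|G(x_u)|^2$ in $L^4$. Fix $b$ so small that $\E f(\Lambda)<0$. As $t\to\infty$,
\[
\frac{\Phi_{tK}(B_u)}{tb}\to\Lambda_u,\qquad \frac{\Pi_\alpha(B_u)}{tb}\to1\qquad\text{in }L^4 .
\]
So for all large $t$, the $dcx$ function $f(\cdot/(tb))$ has a strictly smaller mean under $\Phi_{tK}$ than under $\Pi_\alpha$. Both means are finite.

It remains to extend the test function from $\R_+^I$ to $\R^I$. The right partial derivatives of $f$ are bounded below by their values at $0$. Hence $g(x)=f(x)+c\sum_ux_u$ is increasing for large $c$, and $g(x_+)$ is $dcx$ on $\R^I$. The added linear term has the same mean under both pp.
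\end{proof}

The counts in this proof have moments of all orders. The truncation $f_M$ from the proof of Theorem~\ref{t:perm} therefore also gives a counterexample with bounded differences.

\section{Applications and further research}\label{s:app}

\subsection{Functionals with diminishing returns}

Many measures of coverage or capacity increase with the configuration and have decreasing increments. Examples are $\sum_r\min(m_r,\Phi(D_r))$ for finitely many, possibly overlapping, bBs $D_r$, and the dimension spanned by vectors attached to the occupied cells of a partition. Theorem~\ref{t:sub} bounds all of them from below using the moment condition alone.

\begin{cor}
Let $\Phi$ be $\alpha$-weakly sub-Poisson. Let $g:\N^k\to\R_+$ have $g(0)=0$ and non-negative decreasing differences $\Delta_ig$. Then, for disjoint bBs $B_i$,
\[
\E g(\Phi(B_1),\dots,\Phi(B_k))\ge\tfrac12\,\E g(\Pi_\alpha(B_1),\dots,\Pi_\alpha(B_k)).
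\]
\end{cor}

\begin{proof}
The function $-g$ is normalized up to a linear term. By the proof of Theorem~\ref{t:sub}, the left side is at least $\E\widehat g(\eta a)$. The function $u\mapsto\widehat g(ua)$ is concave, increasing and zero at $0$. Hence $\widehat g(\eta a)\ge(\eta\wedge1)\,\widehat g(a)$, and $\E(\eta\wedge1)=1/2$.
\end{proof}

\subsection{Further research}

The standard exponential law gives equality in \eqref{e:lower} for every $m$, and it is natural to ask whether it can replace the law of $\eta$. We also do not know whether $\xi$ can be replaced by a bounded variable.

The counterexample needs a high intensity and many sets. It remains open whether $\Pi_\alpha\le_{dcx}\Phi_K$ holds when the operator norm of $K$ is small, or for the Gaussian kernel in low dimension. The least number of sets needed for a failure is unknown; by Proposition~\ref{p:two} it is at least three.

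\appendix
\section*{Appendix}

The method of the following proof is due to Li \cite{Li} and Fang and Wang \cite{FW}. A second-moment variant due to Park and Talagrand is described in \cite[Section~1.3]{Li}. We give the details for Poisson vectors.

\begin{proof}[Proof of Lemma~\ref{l:thin}]
Put $u=q/(1-q)$. Let $V$ be a finite set and $Z$ a random subset containing each element independently with probability $q$. Let $\mathcal D$ be a family of subsets of $V$ that is closed under taking subsets, and let $\psi:2^V\to\R$ vanish outside $\mathcal D$. With $\psi^*(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}\psi(T)$, we claim that
\begin{equation}\label{e:cs}
\psi(\emptyset)^2\le\Pb(Z\in\mathcal D)\sum_{S\subset V}u^{|S|}\psi^*(S)^2 .
\end{equation}
Set $\chi_x=1$ if $x\in Z$ and $\chi_x=-u$ otherwise. These variables are independent, with mean $0$ and variance $u$. Define
\[
H=\sum_{S}\psi^*(S)\prod_{x\in S}\chi_x=\sum_T\psi(T)\prod_{x\in T}\chi_x\prod_{x\notin T}(1-\chi_x).
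\]
The first expression shows that $\E H=\psi(\emptyset)$ and that $\E H^2$ is the sum in \eqref{e:cs}. In the second, only sets $T\supset Z$ contribute, so $H=0$ when $Z\notin\mathcal D$. The Cauchy--Schwarz inequality gives \eqref{e:cs}.

Now let $D\subset\N^k$ be a decreasing set, $h=1_D$, $Y=\Poi(ua)$ and $c_j=\E\Delta^jh(Y)$, where $\Delta^j=\prod_i\Delta_i^{j_i}$. Summation by parts gives $c_j=\E[h(Y)C_j(Y)]$. Here the $C_j$ are the Charlier polynomials, which are orthogonal with $\E C_j(Y)^2=j!/(ua)^j$. Bessel's inequality therefore reads
\begin{equation}\label{e:bessel}
\sum_{j\in\N^k}\frac{(ua)^j}{j!}\,c_j^2\le\Pb(Y\in D).
\end{equation}

Given $N$, let $V$ contain $N_i$ elements of type $i$, and let $n(T)\in\N^k$ count the types in $T\subset V$. Take $\mathcal D=\{T:n(T)\in D\}$ and $\psi(T)=\E h(Y+n(T))$. Then $\psi$ vanishes outside $\mathcal D$, and $\psi^*(S)=c_{n(S)}$. So \eqref{e:cs} becomes
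\[
\Pb(Y\in D)^2\le\Pb(q\circ N\in D\mid N)\sum_j\frac{(N)_j}{j!}\,u^{|j|}c_j^2 .
\]
Take square roots and expectations. The Cauchy--Schwarz inequality, the hypothesis $\E(N)_j\le a^j$ and \eqref{e:bessel} give
\[
\Pb(Y\in D)^2\le\Pb(q\circ N\in D)\,\Pb(Y\in D).
\]
Hence $\Pb(Y\in D)\le\Pb(q\circ N\in D)$. Apply this to $D=\{g\le s\}$ and integrate over $s\ge0$.
\end{proof}

\end{document}
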